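\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\begin{document}
\title[Counting Products of Commutators and Squares]
{Counting Expressions as Products of Commutators or Squares in a Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Up to automorphism, the expressions of an element $U$ of a free group as a
product of $g$ commutators are shown to fall into at most $(Cg)^{2g}$ explicit
families. The bound is optimal apart from the constant $C$, and the families
are found in time linear in $|U|$. When $g$ is minimal there are $O_g(|U|^g)$
classes of expressions, and this exponent is also optimal. Corresponding
results are proved for products of squares.
\end{abstract}
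\maketitle

\section{Introduction}\label{se:intro}

We describe and count the solutions to the equations
\begin{equation}\label{eq:or}
[x_1,y_1]\dots[x_g,y_g]=U
\end{equation}
\begin{equation}\label{eq:nonor}
x_1^2\dots x_g^2=U
\end{equation}
in a free group. L.~Comerford and C.~Edmunds \cite[Theorem 1]{CE}, giving
algebraic form to a theorem of M.~Culler \cite{Cul}, showed under a minimality
hypothesis on $g$ that every solution comes, after an automorphism fixing the
left side, from a substitution without cancellation into a Wicks form. They
deduced that representatives of all classes of solutions can be listed in time
polynomial in $|U|$, of degree $12g-6$ for \eqref{eq:or} and $6g-6$ for
\eqref{eq:nonor} with $g>1$.

In \S\ref{se:theorems} we give a classification that requires no hypothesis on
$g$ or $U$. It consists of at most $(Cg)^{2g}$ families for \eqref{eq:or} and
$(Cg)^g$ for \eqref{eq:nonor}, and it is computed in time linear in $|U|$ by a
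construction given in \S\ref{se:diagrams}. Under the hypothesis of \cite{CE},
it bounds the number of classes by polynomials of degree $g$ and
$\lfloor g/2\rfloor$. In \S\ref{se:applics} we show that these degrees are
exact and draw some algorithmic conclusions. In \S\ref{se:many} we show that
the number of families is optimal apart from the value of $C$.

The closest work since \cite{CE} is the following. Solvability of
\eqref{eq:or} is NP-complete when $g$ is part of the input, by N.~Heuer
\cite{Heu}. L.~Bartholdi, S.~Ivanov, and D.~Fialkovski \cite{BIF} decide it in
time $O(|U|^{4g})$, and the best general bound known to us is Z.~Wang's
$O(|U|^{3g})$ \cite{Wang}. (For $g=1$ and boundary words of polyominoes,
A.~Winslow \cite{Win} has a linear algorithm.) M.~Magee and D.~Puder \cite{MP}
show how to tell the classes apart. Z.~Sela \cite{Sela} bounds the number of
``solid'' solutions independently of $U$, up to a coarser equivalence; we know
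of no explicit form of his bound. M.~Bestvina and M.~Feighn \cite{BF} show that
it is at least $2^g$ for \eqref{eq:or}. In \S\ref{se:many} we determine the
function they study to within an exponential factor.

Several of our tools are borrowed. The use of surfaces is Culler's, recursion
by cutting and reducing appears in \cite{BIF}, and words with unknown exponents
go back to R.~Lyndon \cite{Lyn}. L.~Bulteau and C.~Komusiewicz \cite{BK}, in a
partition problem for strings, used the plan of locating the longest matching
blocks first and treating periodic blocks separately.

\section{Families of Solutions}\label{se:theorems}

Let $H$ be a free group with a fixed basis, and let $|\cdot|$ denote length.
We write homomorphisms on the right and put $[x,y]=x^{-1}y^{-1}xy$. For a word
$W$ in variables, $F_W$ is the free group on its variables and $\Stab(W)$ is
the group of automorphisms of $F_W$ that fix $W$. A {\em solution} to $W=U$ is
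a homomorphism $\phi:F_W\to H$ with $W\phi=U$, and its {\em stabilizer class}
is $\{\alpha\phi:\alpha\in\Stab(W)\}$. All members of a class have the same
image. We write $\genus^+(U)$ and $\genus^-(U)$ for the least $g$, possibly
$\infty$, for which \eqref{eq:or} and \eqref{eq:nonor} are solvable.

Throughout, $Q$ is the left side of \eqref{eq:or} or \eqref{eq:nonor}, $r$ is
its number of variables, and $h=\lfloor r/2\rfloor$. Thus $r=2g$ for
\eqref{eq:or} and $r=g$ for \eqref{eq:nonor}. Constants implied by $O(\cdot)$
are absolute. Steps are counted on a random access machine, with unit cost for
operations on letters and on integers of $O(r\log 2r+\log(|U|+2))$ bits.

A {\em handle form} of rank $r$ is a word
\[
W=(x_1^{\epsilon_1}y_1^{-1}x_1y_1)\dots(x_h^{\epsilon_h}y_h^{-1}x_hy_h),
\qquad \epsilon_i=\pm1,
\]
followed by $z^2$ if $r$ is odd. It is {\em orientable} if $r$ is even and
every $\epsilon_i$ is $-1$. If $W$ has the rank and orientability of $Q$, we
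call it a handle form for $Q$. The classification of surfaces then gives an
isomorphism $\gamma_W:F_W\to F_Q$ with $W\gamma_W=Q$. For \eqref{eq:or} the
only handle form is $Q$ itself, and we take $\gamma_Q=1$.

The {\em family} of a solution $\psi$ to $W=U$ consists of the maps $\psi'$
that agree with $\psi$ on the $x_i$ and on $z$, and satisfy
\[
y_i\psi'=Z_i\,(y_i\psi),\qquad\text{where $Z_i\in H$ commutes with $x_i\psi$.}
\]
These are all solutions. Each $Z_i$ ranges over a cyclic group if
$x_i\psi\ne1$, and over $H$ if $x_i\psi=1$.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. For every
$g\ge1$ and $U\in H$ there is a list of at most $(Cr)^r$ pairs $(W,\psi)$,
with $W$ a handle form for $Q$ and $\psi$ a solution to $W=U$, such that the
solutions to $Q=U$ are exactly the maps
\[
\alpha\gamma_W^{-1}\psi'
\]
with $\alpha\in\Stab(Q)$, $(W,\psi)$ on the list, and $\psi'$ in the family of
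$\psi$. The list can be computed in at most $(Cr)^r(|U|+1)$ steps.
\end{theorem}

We shall use some standard facts about $H$. A nontrivial element lies in a
unique maximal cyclic subgroup, which is its centralizer and is malnormal, and
it is not conjugate to its inverse. By the theorem of Fine and Wilf \cite{FW},
a word of length at least $p+q$ with periods $p$ and $q$ has period
$\gcd(p,q)$. Hence two elements commute if their axes in the Cayley tree $T$
share a segment as long as the sum of their translation lengths. For each
conjugacy class of maximal cyclic subgroups we select the lexicographically
least cyclically reduced word that generates one of them, and we call it a
{\em root}. A nontrivial element can be written as a conjugate of a power of a
root in linear time \cite{Booth,KMP}.

Let $R$ be the rose with fundamental group $H$. The {\em rank} of a compact
connected surface $S$ with boundary is $1-\chi(S)$. A {\em filling} of words
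$U_1,\dots,U_b$ is a map $f:\Sigma\to R$ of such a surface whose $b$ based,
oriented boundary circles read these words. Fillings are {\em equivalent} if
they differ by a homeomorphism respecting the parametrized boundary and a
homotopy relative to the boundary. Each solution to $Q=U$ is induced by a
filling of $U$ of rank $r$, and equivalent fillings give solutions in the same
stabilizer class. The {\em image} of a curve or subsurface will mean its image
in $H$. Curves are simple and closed.

An arc in a surface $S$ is {\em essential} if it does not cut off a disk. Let
$\mu(S)$ be the largest number of disjoint, pairwise nonparallel essential
arcs. If $S$ is connected of rank $\rho$, the usual Euler characteristic count
gives $\mu(S)\le3\rho$. The next lemma is a form of Culler's construction.

\begin{lemma}\label{le:bands}
Let $f:S\to R$ be a map of a compact surface which on each boundary circle is
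constant or reads a cyclically reduced word. There are at most $\mu(S)$
rectangles in $S$ with disjoint interiors, called {\em bands}, each having two
opposite {\em sides} in $\partial S$, with the following properties. The sides
partition the letters on $\partial S$, and the two sides of a band read the
same word. An arc that crosses a band between corresponding vertices is
essential and has trivial image. Arcs crossing different bands are not
parallel.
\end{lemma}

\begin{proof}
Make $f$ transverse to the midpoints of the edges of $R$. Their preimage
consists of curves and arcs, with one arc ending in each boundary letter. No
arc cuts off a disk, since the boundary words are cyclically reduced. Two
adjacent parallel arcs end at consecutive letters at both ends. So each
parallel class of arcs thickens to a band. If a class closes up around an
annulus or a M\"obius band, we break it anywhere.
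\end{proof}

A filling of one word is {\em degenerate} if some nonseparating two-sided
curve has trivial image.

\begin{lemma}\label{le:nondeg}
In a nondegenerate filling, no one-holed torus has cyclic image, and every
two-sided curve with trivial image bounds a disk or a M\"obius band with
trivial image.
\end{lemma}

\begin{proof}
A homomorphism $\Z^2\to\Z$ kills a primitive vector, which is represented by a
nonseparating curve. This gives the first assertion. A two-sided curve with
trivial image separates; let $S$ be its side away from $\partial\Sigma$. Make
$f$ constant on $\partial S$ and transverse to the midpoints. Their preimage in
$S$ consists of two-sided curves with trivial image, and these all separate.
The map on $\pi_1S$ factors through their dual graph, which is a tree, so it is
trivial. Thus $S$ contains no nonseparating two-sided curve, and it is a disk
or a M\"obius band.
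\end{proof}

Let $c$ be a two-sided interior curve with a base point and a chosen side, and
let $Z$ commute with the image $f(c)$. To {\em twist along $c$ by $Z$} is to
alter $f$ in an annulus about $c$ so that a path crossing at the base point,
toward the chosen side, acquires the factor $Z$. This is the fractional Dehn
twist of \cite{BF}. Twists along disjoint curves commute, and we note two more
properties.
\begin{itemize}
\item[(T1)] A twist by a power of $f(c)$ is induced by a power of a Dehn
twist, so it gives an equivalent filling.
\item[(T2)] If $Z$ centralizes the image of a connected interior subsurface
$N$, then twisting by $Z$ toward $N$ along all of $\partial N$ does not change
the homotopy class of $f$. Indeed, a path acquires $Z$ on entering $N$ and
$Z^{-1}$ on leaving it.
\end{itemize}
By (T2) and Lemma \ref{le:nondeg}, a twist along a curve with trivial image
does not change a nondegenerate filling.

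\begin{lemma}\label{le:relation}
Let $f$ be a nondegenerate filling, and let $S$ be a connected interior
subsurface of rank $\rho$ whose boundary circles $c$ have nontrivial images.
Let $Z_c$ generate the centralizer of $f(c)$. There are a nonempty set $I$ of
these circles, signs $\epsilon_c$, and an integer $d$ with $1\le d\le12\rho$,
such that for each $q\in\Z$, twisting by $Z_c^{\epsilon_cqd}$ along all
$c\in I$ gives a filling equivalent to $f$.
\end{lemma}

\begin{proof}
Let $N$ be a collar of $\partial S$ in $S$, and let $S'$ be the closure of its
complement. We enlarge $N$ while keeping $S'$ connected. Each component of $N$
will have cyclic image, contain a circle of $\partial S$, and meet $S'$ in
exactly one circle.

Suppose that every boundary circle of $S'$ represents a power of a root with
exponent exceeding $12\rho$ in absolute value. Let $P$ be the longest of these
roots. Make the boundary words cyclically reduced and apply Lemma
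\ref{le:bands} to $S'$. There are at most $6\rho$ sides, so some band has
length at least $2|P|$. Take an arc across it. The boundary loops based at the
two ends of the arc have commuting images, by Fine and Wilf.

If the arc joins different circles, its union with the two adjacent components
of $N$ therefore has cyclic image. Suppose that it joins a circle to itself.
The two sides of the band run in the same direction around the circle, since a
root is not conjugate to its inverse. The ends of the arc then differ by a
whole number of copies of the root, and again the union has cyclic image. In
both cases, cutting $S'$ along the arc produces a single new boundary circle.
So we may transfer a neighborhood of the arc to $N$, and the rank of $S'$
falls by one.

The process must stop. Then some component $N_0$ of $N$ has image in a maximal
cyclic subgroup $\langle Z\rangle$ and meets $S'$ in a circle $c'$ with
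$f(c')=Z^m$, $|m|\le12\rho$. Let $I$ consist of the other boundary circles of
$N_0$. By (T2), twisting by $Z^q$ along all of $I$ is the same as twisting by
$Z^{-q}$ along $c'$. If $m\ne0$, take $d=|m|$ and use (T1). If $m=0$, take
$d=1$.
\end{proof}

A {\em diagram} for $U_1,\dots,U_b$ is a compact surface $\Delta$, possibly
disconnected, with a labeled cell structure of the following kind. An edge is
either {\em fixed}, with a label in $H$, or {\em elastic}, with a label $P^k$
where $P$ is a root and $k$ is an unknown integer belonging to that edge. Among
the boundary circles are $b$ {\em outer} ones, each a single fixed edge labeled
$U_j$; the others are {\em free}. A face is either {\em fixed}, with fixed
edges whose product is $1$, or a {\em $P$-face}, all of whose labels are powers
of the root $P$.

An assignment $k$ of integers to the unknowns is {\em admissible} if the
exponents around each $P$-face sum to zero. It then defines a map
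$f_k:\Delta\to R$. A filling $f:\Sigma\to R$ {\em conforms} to $\Delta$ if
$\Delta$ embeds in $\Sigma$, with its outer circles identified with
$\partial\Sigma$, so that $f$ is homotopic relative to $\partial\Sigma$ to an
extension of some $f_k$. A diagram is {\em complete} if every free circle is a
single fixed edge labeled $1$. We prove the following in \S\ref{se:diagrams}.

\begin{lemma}\label{le:search}
Let $r\ge1$, and let $U_1,\dots,U_b$, with $b\le r+1$, have total length less
than $n$. In $2^{O(r)}r^rn$ steps one can construct at most $2^{O(r)}r^r$
complete diagrams such that every filling of rank $r$ conforms to one of them.
Each has $O(r)$ cells, and its fixed labels and roots have length at most
$2^{O(r)}n$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first interpret families on surfaces. A set of disjoint two-sided curves in
$\Sigma$ with connected complement extends to such a set $c_1,\dots,c_h$.
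Cutting along these leaves a disk or a M\"obius band with $2h$ holes. Its
fundamental group has a basis of loops $d_1,d_1',\dots,d_h,d_h'$ around the
holes, together with $z$ for a M\"obius band, in which $\partial\Sigma$ reads
$d_1d_1'\dots d_hd_h'$ or $d_1d_1'\dots d_hd_h'z^2$. Regluing gives a basis of
$\pi_1\Sigma$ with $d_i=x_i^{\epsilon_i}$ and $d_i'=y_i^{-1}x_iy_i$. In this
basis the boundary is a handle form $W$, a filling gives a solution $\psi$ to
$W=U$, and twists along the $c_i$ give members of the family of $\psi$.

We make one list for both orientabilities, and at the end discard the forms
that do not belong to $Q$. Consider first the nondegenerate fillings. For each
diagram of Lemma \ref{le:search}, with $b=1$ and $n=|U|+1$, choose an
admissible $k^0$ if there is one. Cap the free circles with disks and M\"obius
bands in every way that gives a surface $\Sigma$ of rank $r$, and extend the
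maps $f_k$ by constants. There are $2^{O(r)}$ ways to do so. By Lemma
\ref{le:nondeg}, each nondegenerate filling is equivalent to some $f_k$ on one
of these surfaces. Fix such an $f_k$.

Remove from $\Sigma$ a thin neighborhood of the vertices, fixed edges, fixed
faces, and caps. Each remaining component $Y$ is made from $P$-faces, for a
single root $P$, joined across elastic edges. We may arrange that $f_k$ and
$f_{k^0}$ agree outside these components, and that on $Y$ they are maps
$\theta_k,\theta_{k^0}:Y\to\mathbb R/\Z$ followed by the loop $P$, with
$\theta_k=\theta_{k^0}$ on $\partial Y$. Their difference is measured by a
class in $H^1(Y,\partial Y;\Z)$, and a twist by $P$ along a curve in $Y$ adds
the class dual to that curve.

By Lemma \ref{le:nondeg}, $Y$ contains no one-holed torus, so the closed
surface $\widehat Y$ obtained by capping it with disks is a sphere, a
projective plane, or a Klein bottle. (We discard diagrams for which this
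fails.) The exact sequence
\[
H^0(\partial Y)\to H^1(Y,\partial Y)\to H^1(\widehat Y)\to0
\]
shows that $H^1(Y,\partial Y)$ is generated by the duals of curves parallel to
the boundary circles, together with one nonseparating two-sided curve in the
case of the Klein bottle. We thus have a set $\mathcal C$ of $O(r)$ disjoint
curves, independent of $k$, such that $f_k$ is obtained from $f_{k^0}$ by
twisting along each $c\in\mathcal C$ by a power $P^{j_c}$ of its root.

We now {\em freeze} some curves, changing the $j_c$ but not the equivalence
class of the filling. Curves not yet frozen are {\em active}. First set
$j_c=0$ and freeze $c$ whenever $c$ has trivial image. Suppose next that the
active curves cut $\Sigma$ into $v+1\ge2$ regions. None is a disk, and their
Euler characteristics sum to $1-r$. So the closure $S$ in $\Sigma$ of some
region away from $\partial\Sigma$ has rank at most $1+r/v$. By Lemma
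\ref{le:relation} we may change the exponents on $\partial S$ so that
$0\le j_c<12(1+r/v)$ for one circle $c$ of $\partial S$. Freeze this $c$. The
number of regions falls by one.

At the end the active curves have connected complement, and the frozen ones
satisfy
\begin{equation}\label{eq:frozen}
\sum\log(1+j_c)\le\sum_{v=1}^{|\mathcal C|}\log\bigl(12(1+r/v)\bigr)=O(r).
\end{equation}
An integer $j$ has a self-delimiting code of $O(1+\log(1+|j|))$ bits, so only
$2^{O(r)}$ nonnegative vectors satisfy \eqref{eq:frozen}. For each subset of
$\mathcal C$ with connected complement, and each such vector on the other
curves, we twist $f_{k^0}$ by the vector and list a pair $(W,\psi)$ adapted to
the subset as in the first paragraph. These $2^{O(r)}r^r$ pairs account for
all nondegenerate fillings.

For a degenerate filling, choose $c_1$ in the first paragraph with trivial
image. Then $W=x_1^{\epsilon_1}y_1^{-1}x_1y_1W'$, the image of $x_1$ is $1$,
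and the variables of $W'$ solve $W'=U$. By induction it is enough to take each
pair on the list for rank $r-2$, prefix $x^{\pm1}y^{-1}xy$ to its form, and
send the new variables $x,y$ to $1$; in the resulting family $y$ is arbitrary.
In rank $0$ the list has one member if $U=1$ and none otherwise, and in rank
$1$ no filling is degenerate. The list still has at most $2^{O(r)}r^r$ members.

Thus each solution to $Q=U$ is $\beta\psi'$, where $\psi'$ is in a listed
family and $\beta:F_Q\to F_W$ is an isomorphism with $Q\beta=W$. We put
$\alpha=\beta\gamma_W$. Conversely, every map of the stated form is a solution.

It remains to count steps. Admissibility is a system of $O(r)$ linear
equations over $\Z$, which can be solved in time polynomial in $r$ and
$\log n$ \cite{KB}. Each unknown occurs twice, so all minors of the
coefficient matrix are at most $2^{O(r)}$. Choose a maximal nonzero minor,
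reduce the unknowns outside it modulo that minor, and apply Cramer's rule. This
gives a $k^0$ with entries at most $2^{O(r)}n$. In fact the equations for
different roots involve different unknowns, and those for $P$ have constant
terms at most $2^{O(r)}n/|P|$. So the words $P^{k^0_e}$ themselves have length
at most $2^{O(r)}n$. Twists along $\mathcal C$ only add multiples of
intersection numbers to the exponents.

The choice of curves and bases does not involve the labels. When a
triangulated surface has a nonseparating two-sided curve, one is found in
polynomial time as follows. Take a nonzero mod $2$ homology class of the capped
surface on which the orientation character vanishes, represent it by disjoint
cycles of the dual graph, and join these along a tree. Subdividing along this
curve multiplies the number of cells by a bounded factor. We do this $O(r)$
times, and then choose the loops $d_i,d_i',z$ along a spanning tree. Each pair
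therefore costs $2^{O(r)}n$ steps.
\end{proof}

We call $Q=U$ {\em minimal} if it satisfies the hypothesis of
\cite[Theorem 1]{CE}: $\genus^+(U)=g$ for \eqref{eq:or}, and $\genus^-(U)=g$
and $\genus^+(U)\ge g/2$ for \eqref{eq:nonor}.

\begin{corollary}\label{co:count}
For an absolute constant $C'$, a minimal equation $Q=U$ has at most
$(C'r)^r|U|^h$ stabilizer classes of solutions. The degree in $|U|$ is thus
$g$ for \eqref{eq:or} and $\lfloor g/2\rfloor$ for \eqref{eq:nonor}.
\end{corollary}

\begin{proof}
Let $(W,\psi)$ be on the list, with filling $f:\Sigma\to R$. By minimality $f$
is nondegenerate. Also, no connected interior subsurface $N$ with
$\chi(\widehat N)\le0$ has cyclic image. Indeed, the exponents on
$\partial N$ would have sum zero if $N$ is orientable, and even sum otherwise.
We could then replace $N$ by a sphere or a projective plane with the same
holes, respectively, and lower the rank.

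Write $x_i\psi=X_i^{m_i}$ with $m_i\ge1$ and $X_i$ not a proper power. Since
$y_i\mapsto x_iy_i$ fixes $W$, the members of the family with $Z_i=X_i^j$,
$0\le j<m_i$, represent all its classes. We claim that $m_i\le|U|+12r$.

Cut $\Sigma$ along the curve $c_i$. This gives two circles, each reading
$P^{\pm m_i}$ for a root $P$. Apply Lemma \ref{le:bands}, and call a band long
if both its sides lie on these circles and it has length at least $2|P|$.
Suppose that each circle meets a long band. Then there is a long band joining
the two circles, or one joining each to itself. As in the proof of Lemma
\ref{le:relation}, and by malnormality of $\langle P\rangle$, a neighborhood
$N$ of $c_i$ and the one or two cross arcs has cyclic image. It also has
$\chi(\widehat N)=0$, which is impossible. So one circle meets no long band.
At most $|U|$ of its letters are matched with $\partial\Sigma$, and the rest
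lie on at most $6r$ sides of length less than $2|P|$. The claim follows.

Finally $r\le|U|/2$, because by \cite[Theorem 1]{CE} the cyclic reduction of
$U$ is obtained without cancellation from a quadratic word in at least $r$
variables. So each family meets at most $(7|U|)^h$ classes.
\end{proof}

\section{Construction of the Diagrams}\label{se:diagrams}

To prove Lemma \ref{le:search}, we shall build a complete diagram inside a
given filling and keep a {\em record} of $r\log_2r+O(r)$ bits from which the
diagram can be rebuilt without the filling. We start with a collar of
$\partial\Sigma$, each free circle being one fixed edge labeled $U_j$, and we
attach cells along the free circles by the following moves.
\begin{itemize}
\item[(M1)] Cover consecutive fixed edges $u,u'$ by a triangle whose third
edge is labeled $uu'$.
\item[(M2)] If two distinct elastic edges with root $P$ are separated by one
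fixed edge labeled by a power of $P$, cover the three by a $P$-face whose
fourth edge is elastic.
\item[(M3)] Cover an elastic edge by a $P$-face with one other edge, which is
fixed.
\item[(M4)] Open a vertex into an edge labeled $1$, by covering an adjacent
fixed edge $u$ with a triangle whose other edges are labeled $1$ and $u$.
\item[(M5)] Join two edges labeled $1$ by a {\em ribbon}. This is a row of at
most seven squares whose cross edges are labeled $1$. The two free edges of a
square have the same fixed label, or are elastic with the same root. Fixed and
elastic squares alternate, and the first and last are fixed.
\end{itemize}

A diagram is {\em tidy} if (M1) and (M2) do not apply. Each free circle is
then a single fixed edge, or reads
\[
w=u_1P_1^{k_1}\dots u_sP_s^{k_s}.
\]
In the second case, give values to the exponents, extend the subscripts
periodically, and lift the circle to a path in $T$. If the $i$th elastic edge
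begins at the vertex $g_i$, let $A_i$ be the translate by $g_i$ of the axis of
$P_i$. Then $wA_i=A_{i+s}$. Tidiness gives $A_{i-1}\ne A_i$, unless $s=1$ and
$u_1$ is a power of $P_1$.

Each free edge has a {\em track}. The track of the elastic edge $P_i^{k_i}$ is
the line $A_i$, and we define its {\em length} to be $|P_i|$. The track of
$u_i$ is the shortest segment from $A_{i-1}$ to $A_i$, and is empty if they
meet. It is a subword of $u_i$ that does not depend on the exponents. For a
circle with one edge, the track is the cyclically reduced middle part of the
label.

\begin{lemma}\label{le:tracks}
Each elastic edge of a tidy circle has a set of at most $24$ {\em exceptional}
values of $k_i$, depending only on $P_{i-1},u_i,P_i,u_{i+1},P_{i+1}$, with the
following properties.
\begin{itemize}
\item[(a)] If these five words have length at most $M$, the set and the
adjacent tracks are computed in $O(M)$ steps, and exceptional values satisfy
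$|k_i||P_i|\le9M$.
\item[(b)] If no exponent on the circle is exceptional, then $w\ne1$, and the
axis of $w$ is divided $w$-invariantly into segments, one from each track, in
the order of the edges. The segment is the whole track for a fixed edge, and
has length at least $|P_i|$ on $A_i$.
\end{itemize}
\end{lemma}

\begin{proof}
If $s=1$ and $u_1=P_1^a$, we let $-a$ be the only exceptional value. Otherwise
consecutive lines are distinct, so $A_i\cap A_{i+1}$ has length less than
$|P_i|+|P_{i+1}|$. Let $\pi_i$ be the nearest point projection to $A_i$, and
put $I_i=\pi_i(A_{i-1})$ and $J_i=\pi_i(A_{i+1})$. These are segments or
points. Measured from $g_i$, the segment $I_i$ is independent of the exponents,
while $J_i$ is a fixed segment translated by $k_i|P_i|$.

Call $k_i$ exceptional if an end of $J_i$ is at distance less than $3|P_i|$
from an end of $I_i$. This condition is unaffected by reversing the circle.
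Each of the four pairs of ends gives at most six values. Both $I_i$ and the
untranslated $J_i$ lie within $3M$ of $g_i$, and they are found by comparing
words of length $O(M)$. This proves (a).

Let $S_i^-$ be the set of $x\in T$ for which $\pi_i(x)$ is at distance at most
$|P_i|$ from an end of $I_i$. Define $S_i^+$ in the same way from $J_i$. We
claim that
\begin{equation}\label{eq:nest}
T\setminus S_{i+1}^-\subseteq S_i^+.
\end{equation}
Let $x\notin S_{i+1}^-$ and $y=\pi_{i+1}(x)$. If $y\notin I_{i+1}$, then
$\pi_i(x)$ is an end of $J_i$. If $y\in I_{i+1}$, then
$I_{i+1}=J_i=A_i\cap A_{i+1}$ has length greater than $2|P_{i+1}|$. Hence
$|P_{i+1}|<|P_i|$, and $J_i$ has length less than $2|P_i|$. Since $y$ is
interior to $J_i$, we have $\pi_i(x)=y$, which is within $|P_i|$ of an end.
This proves \eqref{eq:nest}.

If no exponent is exceptional, $S_i^-$ and $S_i^+$ are at distance at least
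$|P_i|$. Repeated use of \eqref{eq:nest} then gives
$w(T\setminus S_i^-)\subseteq S_i^+$. Take $x\in A_i$ outside both sets. For
$j\ge1$ we have $w^jx\in S_i^+$ and $w^{-j}x\in S_i^-$. So $w\ne1$, and the
oriented axis of $w$ begins with a ray in $S_i^-$ and ends with a ray in
$S_i^+$.

Let $p_i$ be the last point of the axis in $S_i^-$, so that $p_{i+s}=wp_i$.
The projection $\pi_i$ is locally constant off $A_i$. Hence $p_i\in A_i$, and
the axis follows $A_i$ from $p_i$ for a distance at least $|P_i|$ before it
enters $S_i^+$. Until then it lies in $S_{i+1}^-$, by \eqref{eq:nest}, so
$p_{i+1}$ is at least $|P_i|$ beyond $p_i$. The segment from $p_i$ to $p_{i+1}$
consists of a segment of $A_i$ of length at least $|P_i|$, the track of
$u_{i+1}$, and a segment of $A_{i+1}$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:search}]
Fix a filling $f:\Sigma\to R$ of rank $r$. At each stage $f$ conforms to a
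diagram $\Delta\subseteq\Sigma$ with definite exponents, and $\Sigma'$ denotes
the closure of $\Sigma\setminus\Delta$. Choices that do not depend on $f$,
such as the order of moves, are made by some fixed rule. We work in rounds of
five steps.

{\em Step 1: exceptional exponents.} Make the diagram tidy. Take an elastic
edge that has not been checked, and record in $O(1)$ bits whether its exponent
is exceptional and, if so, which value it has. In the latter case apply (M3)
with that value and tidy again. An edge is checked anew only if one of its five
words in Lemma \ref{le:tracks} has changed. Continue until all edges are
checked. If the diagram is now complete, stop.

{\em Step 2: the scale.} In a collar of $\partial\Sigma'$, deform the free
circles to the cyclically reduced words described by Lemma \ref{le:tracks}, and
apply Lemma \ref{le:bands} to the rest of $\Sigma'$. Cut each band across
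wherever one of its sides passes the end of a track segment. We call the pieces
{\em strips}. Each side $B$ of a strip lies in one track. Its {\em weight}
$\lambda(B)$ is the smaller of its length and the length of that track. By
Lemma \ref{le:tracks}, the weights on a track sum to at least the length of the
track.

Let $\nu(\ell)$ be the number of sides of weight at least $\ell$. Among
$\ell=1,2,4,\dots$ choose one that maximizes $\ell\,\nu(\ell)^2$, and put
$\nu=\nu(\ell)\ge1$. Call these $\nu$ sides {\em heavy}, and call a track
{\em long} if its length is at least $\ell$. By the choice of $\ell$, the $i$th
largest weight is less than $2\ell\nu^2/i^2$. Therefore
\begin{equation}\label{eq:entropy}
\sum_B\log\Bigl(1+\frac{\lambda(B)}{\ell}\Bigr)
\le\int_0^\infty\log\Bigl(1+\frac{2\nu^2}{x^2}\Bigr)\,dx=O(\nu).
\end{equation}
We shall also use the inequality $\log(1+\sum t_i)\le\sum\log(1+t_i)$ for
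$t_i\ge0$. It shows that each long track contributes at least $\log2$ to
\eqref{eq:entropy}, so there are $O(\nu)$ long tracks. The greatest track
length $L$ is known from the diagram, and
$\ell\le L\le\sum\lambda(B)\le4\ell\nu^2$. So $O(\nu)$ bits suffice to record
$\ell$.

{\em Step 3: the arcs.} Divide the vertices of each track into {\em blocks} of
$\lceil\ell/4\rceil$ consecutive vertices, the last block possibly being
smaller. On a line, do this for one copy of the root and repeat periodically;
we name its blocks modulo this translation. A line that is not long has at most
four blocks.

For each strip with a heavy side, choose such a side. On it choose a segment
of length $m=\lceil\ell/2\rceil$ that begins at the first vertex of a block and
runs in the positive direction of the track. Let $V$ be the word it reads, and
draw the arc across the strip from its initial vertex. The other end of the arc
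begins an occurrence of $V$, in one of the two directions, on the opposite
side. That side is heavy if its track is long, and otherwise lies on a line.
So there is exactly one end of an arc on each heavy side, and the number $a$ of
arcs satisfies $\nu/2\le a\le\nu$.

For each long track we record the number of ends on it and the blocks that
contain them, in their order along the circle. The first block is given by its
index, and each later one by its offset from the previous one. The index is
$O(1+\sum\lambda(B)/\ell)$, summed over all sides on the track. An offset obeys
the same bound, summed over the sides from the one end to the next, inclusive.
Indeed, either these weights are the actual lengths, or one of them is the
length of the root, modulo which the offset is taken. Each side enters at most
three such sums. By \eqref{eq:entropy}, this part of the record has $O(\nu)$
bits.

{\em Step 4: the labels.} Extend each end of an arc across the collar to the
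initial vertex of the edge whose track contains it. Since the track segments
are in the same order as the edges, we can keep the arcs disjoint, opening
vertices by (M4), in such a way that each extension lifts to a path in $T$
between that initial vertex and the point on its own track.

Suppose we know the tracks and blocks of the two ends of an arc, which end was
chosen first, and the direction at the second end. Then we know $V$. Find the
first occurrence of $V$ that starts in the second block and runs in the given
direction. The true occurrence is displaced from it by at most $m/2$. By Fine
and Wilf, the displacement is a multiple of the least period of $V$. So the
path between the two starting points reads a power of the prefix $V_0$ of $V$
whose length is that period. The cross arc has trivial image, and so the
extended arc has image
\[
P^{t_1}\,p\,V_0^{t_2}\,q^{-1}\,(P')^{t_3}
\]
for some integers $t_1,t_2,t_3$. Here $p$ and $q$ are known prefixes of the
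fixed labels or roots of the two edges, and the factors with the roots $P$ and
$P'$ are present only for elastic edges. After $V_0$ is written as a conjugate
of a power of a root, this is the label of a ribbon with at most three elastic
squares. We attach that ribbon along the arc. The $t_i$ are not recorded.

Given the edges at which a ribbon is attached, the remaining information takes
$O(1)$ bits: which end is first, the direction, the block on a line that is
not long, and which of the two ways of gluing is used.

{\em Step 5: the places of attachment.} First create by (M4), in order, one
edge labeled $1$ for each end on a long track. Then attach the ribbons one at a
time, each starting from the first of these edges not yet used. We must record
where the ribbon ends. This is another such edge, or a vertex still to be
opened. In the second case the vertex is a copy of the initial vertex of an
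elastic edge, and it identifies the track.

If the arc does not separate its component of the current $\Sigma'$, we record
the place by its index among all free edges and vertices. If it separates, both
ends lie on one circle, and we record the direction and the number $d$ of edges
from one end to the other, the shorter way around. This ends the round, and $f$
conforms to the new diagram.

We next show that there are $O(r)$ arcs in all. Let $e$ be the number of free
edges on components of $\Sigma'$ other than disks, and put
$\Phi=15\mu(\Sigma')+e$. Initially $\Phi\le45r+b$, and Step 1 does not
increase $\Phi$. Suppose that the $a$ arcs of a round lie in $a'$ bands. Then
$\mu$ falls by at least $a'$, since a system of nonparallel essential arcs in
the cut surface, together with one arc from each of these bands, is such a
system in the uncut surface.

Between consecutive arcs of the same band there are $a-a'$ rectangles in all,
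and these become disks. The two arcs of a rectangle lie in different strips, so
one of its other sides passes the end of a track segment. After the extension
in Step 4, that side contains a whole edge. So at least $a-a'$ old edges cease
to count in $e$. Only the two outermost ribbon sides of each band can add to
$e$, and they add at most $14$ edges. Hence $\Phi$ changes by at most
\[
-15a'-(a-a')+14a'=-a.
\]
The construction therefore ends, with $O(r)$ arcs in all.

Each arc creates $O(1)$ free edges. Moves (M1) and (M2) reduce the number of
free edges, and (M3) reduces the number of free elastic edges. So there are
$O(r)$ moves and $O(r)$ cells. Each move calls for $O(1)$ new checks, and the
sum of $\nu$ over the rounds is $O(r)$. Thus Steps 1 to 4 use $O(r)$ bits in
all.

In Step 5, a nonseparating arc costs $\log_2r+O(1)$ bits. It lowers the sum of
the ranks of the components of $\Sigma'$ by one, while a separating arc
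preserves that sum. So there are at most $r$ nonseparating arcs. A separating
arc costs $O(1+\log(1+d))$ bits, and each of the two components it produces
contains at least $d$ edges of the final diagram. Components that arise during
the construction are nested or disjoint. Hence $t\ge1$ separating arcs with
$d\ge2^j$ yield $t+1$ disjoint components with at least $2^j$ edges each, and
so $t=O(r/2^j)$. Summing over $j$, the separating arcs cost $O(r)$ bits. The
whole record has $r\log_2r+O(r)$ bits.

Each move multiplies the total length of the fixed labels and roots on free
edges by at most a constant, by Lemma \ref{le:tracks}(a) and because
$|V|\le L$. So all these words have length at most $2^{O(r)}n$. With linear
time pattern matching \cite{KMP}, a diagram is rebuilt from its record in
$2^{O(r)}n$ steps. We try this on every string of the permitted length. We
abandon a string if an instruction cannot be carried out or one of the bounds
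above is exceeded, and we keep the complete diagrams that result.
\end{proof}

\section{Applications}\label{se:applics}

Solvability of quadratic equations in a free group is NP-complete \cite{KLMT}.
A.~Ol'shanskii \cite{Ol} and R.~Grigorchuk and P.~Kurchanov \cite{GK} showed
that it is decidable in polynomial time when the number of variables is fixed,
with a degree that grows with that number. The degree can be taken to be one.

\begin{theorem}\label{th:algo}
There is an absolute constant $C$ such that the following hold.
\begin{itemize}
\item[(a)] If $U\ne1$ and $g=\genus^+(U)$ is finite, then $g$ and an
expression of $U$ as a product of $g$ commutators can be found in
$(Cg)^{2g}|U|$ steps. If $g=\genus^-(U)$ is finite, it can be found in
$(Cg)^g|U|$ steps.
\item[(b)] Solvability of a standard quadratic equation
\[
Q\,z_2^{-1}U_2z_2\dots z_b^{-1}U_bz_b=U_1,
\]
with $Q$ possibly empty, $r\ge1$ variables in all, and $\sum|U_j|<n$, can be
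decided in $(Cr)^rn$ steps.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), apply Theorem \ref{th:main} with $g=1,2,\dots$ until the list is
nonempty.

In (b), solutions correspond to fillings of $U_1,\dots,U_b$ on a given surface
$\Sigma$ of rank $r$ with oriented boundary circles. For a diagram $\Delta$
from Lemma \ref{le:search}, cap the free circles with disks to get
$\Delta^*$. If a filling conforms to $\Delta$, surgery along the free circles
shows that $\Sigma$ is a connected sum of the components of $\Delta^*$ and a
closed surface, respecting the oriented boundary. Conversely, suppose that
$\Sigma$ is such a sum and that $\Delta$ has an admissible $k$. We form the sum
inside the caps and extend $f_k$ by a constant to obtain a filling. The first
condition is checked from Euler characteristics and orientations, and the
second by solving a linear system over $\Z$.
\end{proof}

From now on we suppose that $H$ has infinite rank. The degree in Corollary
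\ref{co:count} cannot be lowered for any $g$. For one commutator this follows
from \cite[Theorem 3]{CE}, and we use products of examples of that kind.

\begin{theorem}\label{th:degree}
For every $Q$ and every odd $m\ge1$ there is a minimal equation $Q=U$ with
$|U|\le r(m+1)$ and at least $m^h$ stabilizer classes of solutions.
\end{theorem}

\begin{proof}
Let $W$ be the handle form of rank $r$ with all $\epsilon_i=-1$ for
\eqref{eq:or}, and all $\epsilon_i=1$ for \eqref{eq:nonor}. Let $U$ be its
image under $x_i\mapsto a_i^m$, $y_i\mapsto b_i$, $z\mapsto c$, where the
$a_i$, $b_i$, and $c$ are distinct basis elements. Sending $y_i$ to
$a_i^{j_i}b_i$ instead, with $0\le j_i<m$, gives $m^h$ solutions. The image of
such a solution projects, in the free abelian group on $a_i$ and $b_i$, onto
the lattice spanned by $(m,0)$ and $(j_i,1)$. This lattice determines $j_i$, so
the solutions lie in different classes.

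For minimality we use the Magnus expansion modulo $2$. Let $\bar X$ be the term
of degree one of $X$. The elements $X^2$ and $[X,Y]$ have no term of degree
one, and their terms of degree two are $\bar X\otimes\bar X$ and
$\bar X\otimes\bar Y+\bar Y\otimes\bar X$. So the term of degree two, viewed as
a matrix, has rank at most $t$ for a product of $t$ squares and at most $2t$
for a product of $t$ commutators. For $U$ it is block diagonal with blocks
$\left(\begin{smallmatrix}*&1\\1&0\end{smallmatrix}\right)$, and a block $(1)$
if $r$ is odd. It therefore has rank $r$.
\end{proof}

\section{Words with Many Families of Solutions}\label{se:many}

Two solutions to \eqref{eq:or} are in the same {\em twist class} if they are
joined by a sequence of twists and elements of $\Stab(Q)$. This is the
equivalence of Bestvina and Feighn \cite{BF}. Their function $f_{\mathbb F}(g)$
is the largest number, over all $U$, of twist classes that consist of injective
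solutions. They show that it is the same for all nonabelian free groups
$\mathbb F$ of finite rank and that it is at least $2^g$. Its finiteness comes
from \cite{Sela}. A.~Duncan and A.~Vdovina \cite{DV} found words of genus $g$
that arise from more than $g!$ Wicks forms, and left open how such
representations behave under twists. We combine their pigeonhole argument with
a random coloring.

\begin{theorem}\label{th:many}
There are absolute constants $\delta,C>0$ such that, for every $g\ge1$,
equation \eqref{eq:or} has at most $(Cg)^{2g}$ twist classes of solutions, and
for some $U$ with $\genus^+(U)=g$ and $|U|=8g-4$ it has at least
$(\delta g)^{2g}$ twist classes consisting of injective solutions. In
particular,
\[
(\delta g)^{2g}\le f_{\mathbb F}(g)\le(Cg)^{2g}.
\]
\end{theorem}

\begin{proof}
Each family lies in one twist class, so Theorem \ref{th:main} gives the upper
bound.

Call a subgroup $K$ of $H$ {\em root-closed} if $X^m\in K$ with $m\ne0$ implies
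$X\in K$. Suppose that a solution is injective and has root-closed image. Since
an essential curve on an orientable surface is not a proper power, every twist
of this solution is induced by a power of a Dehn twist. As observed in
\cite{BF}, its whole twist class then consists of injective solutions with the
same image. So it is enough to find many such solutions with different images.
We may assume that $g$ is large, since $[a,b]^{2g-1}$ and the coloring below,
with all colors distinct, give one such solution for every $g$.

Let $k=2g-1$. A pair $(\sigma,\tau)$ of permutations of $\{1,\dots,k\}$ defines
a $k$-sheeted covering graph $\Gamma$ of the rose on $a$ and $b$, and this
thickens to a covering of the one-holed torus. If $[\sigma,\tau]$ is a
$k$-cycle, the covering surface has genus $g$ and one boundary circle, which
reads $[a,b]^k$. Only the hook characters are nonzero on a $k$-cycle. So
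Frobenius' formula gives the number of pairs with
$[\sigma,\tau]=(1\,2\,\dots\,k)$ as
\[
k!\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}^{-1}=\frac{2k}{k+1}\,k!.
\]
Hence the commutator of a uniformly random pair is a $k$-cycle with probability
$2/(k+1)$.

Put $L=\lfloor\frac1{10}\log_2k\rfloor$ and $t=\lceil\sqrt k\rceil$. There are
at most $(4k)^l$ possible labeled cycles of length $l$, and $e\le k/2$
prescribed edges all occur in a random $\Gamma$ with probability at most
$(2/k)^e$. So the probability that $\Gamma$ has $t$ vertex-disjoint cycles of
length at most $L$ is at most $8^{(L+1)t}/t!=o(1/k)$. This event is invariant
under renumbering the vertices. Thus at least $k!/2$ pairs with commutator
$(1\,2\,\dots\,k)$ avoid it. For each of these, a maximal collection of
disjoint short cycles gives a set $D$ of at most $Lt$ vertices that meets every
cycle of length at most $L$.

Give the vertices of $D$ distinct colors from a reserved set of $Lt$ colors.
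Color the other vertices independently and uniformly with $2^{44}$ further
colors. Relabel each edge by the triple consisting of its letter and the colors
of its ends, and regard these triples as basis elements of $H$.

Take two paths that start at different vertices and read the same reduced word
of length $L$ in $a$ and $b$. Their corresponding vertices are different,
because $\Gamma$ is a covering. If either path meets $D$, their new labels
differ. Otherwise both paths are embedded. Equality of the new labels then
requires each of at least $L+1$ vertices to share its color with another
specified vertex, and so has probability at most $2^{-22(L+1)}$. There are at
most $k^24^L<2^{22(L+1)}$ such pairs of paths. We may therefore fix a coloring
in which no reduced word of length $L$ can be read from two different vertices.

The relabeled graph is immersed in $R$, so $\pi_1(\Gamma,1)$ maps injectively
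onto a subgroup $K$ of $H$. This subgroup is root-closed. Indeed, let
$X=uwu^{-1}$ be reduced as written, with $w$ cyclically reduced, and let
$X^m\in K$ with $m\ge1$. Then $w^m$ labels a closed path at the vertex $p$
reached by $u$. All powers of $w$ can be read from $p$ and from $pw$, so $pw=p$
and $X\in K$.

The boundary word read from vertex $1$ is determined by a sequence of $4k$
colors, at most $4Lt$ of them reserved. The number of such words is at most
\[
(2^{44}+1)^{4k}(Lt)^{4Lt}=2^{O(k)}.
\]
So one word $U$, of length $4k$, arises from at least $k!/2^{O(k)}$ pairs.
These pairs give different subgroups. Forgetting colors carries $K$ onto the
stabilizer of $1$ in the free group on $a$ and $b$, which determines the based
covering, and the commutator then determines the numbering of the vertices.
Forgetting colors also carries $U$ to $[a,b]^k$, which has genus
$\lfloor k/2\rfloor+1=g$ by \cite[Example 2.6]{Cul}. Hence $\genus^+(U)=g$.
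\end{proof}

It follows that the bound $(Cr)^r$ in Theorem \ref{th:main} is optimal for
\eqref{eq:or}, apart from $C$. The same is true for \eqref{eq:nonor}. Multiply
the word $U$ above by the squares of one or two new basis elements, and attach
the corresponding loops at vertex $1$. We obtain as many injective solutions to
a nonorientable equation, and their images are again distinct and root-closed.
If a family contains one of them, each $Z_i$ is a power of $x_i\psi$, so all
members of that family have the same image.

We end with two questions that these results do not settle. For minimal
equations \eqref{eq:or}, Corollary \ref{co:count} and Theorem \ref{th:many}
place the best constant in a bound of the form $C_g|U|^g$ between
$(\delta'g)^g$ and $(Cg)^{2g}$, for some $\delta'>0$, and we do not know its
true order. We also do not know whether deciding solvability, as opposed to
listing the families, can be done in $2^{O(g)}|U|^{O(1)}$ steps.

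\end{document}
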